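\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cantor}{2^\omega}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Noetherian graphs, Sierpi\'nski coverings, and Vitali sets\footnote{2020 AMS subject classification 03E25, 03E35, 03E15, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

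\begin{abstract}
I determine exactly which $\gs$-algebraic graphs and which locally countable analytic hypergraphs can have countable chromatic number in a model of ZF+DC without a Vitali set; one model serves for all of them. I also show that ZF+DC is consistent with the plane being a union of countably many curves while no Vitali set exists. Both consistency results are relative to an inaccessible cardinal.
\end{abstract}

\section{Introduction}

A countable coloring of an analytic hypergraph is usually a product of the Axiom of Choice. One way to measure how much choice it carries is to ask whether it can be converted into a Vitali set. Zapletal \cite[Question 1.1]{z:vitali} posed the general problem:

\begin{question}
\label{mainquestion}
Characterize the analytic hypergraphs whose countable chromatic number is compatible, in ZF+DC, with the nonexistence of Vitali sets.
\end{question}

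\noindent The known answers are sufficient conditions. They cover various locally countable hypergraphs \cite[Chapter 11]{z:geometric}, closed Noetherian graphs on $\gs$-compact spaces without infinite cliques \cite{z:ngraphs}, and slim linear hypergraphs of arity three \cite{z:vitali}. Related results for fragments of the Boolean prime ideal theorem appear in \cite{kz:boolean}. Every $\gs$-algebraic graph without a perfect clique has a balanced coloring poset \cite{z:distance}, but this class contains the Vitali graph itself, so a dividing line must run through it. In this paper I find that line. The result is a complete answer to Question~\ref{mainquestion} for the following class.

\begin{definition}
\label{noetheriandefinition}
A graph on a Polish space $X$ is \emph{$\gs$-Noetherian} if there are closed symmetric relations $R_i\subset X^2$ for $i\in\gw$ such that

\begin{enumerate}
\item distinct points are connected if and only if they are $R_i$-related for some $i$;
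\item there is no infinite strictly decreasing sequence of finite intersections of sections $R_i(x)$, where $i\in\gw$ and $x\in X$.
\end{enumerate}

\noindent The class $\cN$ consists of all $\gs$-Noetherian graphs and all locally countable analytic hypergraphs.
\end{definition}

\begin{example}
By the Hilbert basis theorem, every $\gs$-algebraic graph, i.e.\ a countable union of algebraic graphs on a Euclidean space, is $\gs$-Noetherian. This includes all distance graphs with a countable set of distances. The \emph{closed Noetherian graphs} of \cite{z:ngraphs} are those for which a single reflexive relation $R$ suffices.
\end{example}

\begin{definition}
A \emph{cube map} is a map $\pi\colon\cantor\to\cantor$ of the form
$$\pi(t)=w_0^{t(0)}\cat w_1^{t(1)}\cat w_2^{t(2)}\cat\cdots,$$
where for each $n$, $w_n^0$ and $w_n^1$ are distinct finite binary strings of equal length. A \emph{cube} is the range of a cube map. A \emph{trap} for a hypergraph $\Gamma$ on $X$ is a continuous injection $f\colon\cantor\to X$ such that the $f$-image of every cube contains a hyperedge.
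\end{definition}

\begin{theorem}
\label{maintheorem}
\begin{enumerate}
\item (ZF+DC) If some $\Gamma\in\cN$ has both a trap and countable chromatic number, then there is a Vitali set.
\item In a $\gs$-closed forcing extension of the choiceless Solovay model, ZF+DC holds, there is no Vitali set, and every $\Gamma\in\cN$ without a trap has countable chromatic number.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{maincorollary}
Suppose that there is an inaccessible cardinal, and let $\Gamma\in\cN$. The following are equivalent:

\begin{enumerate}
\item $\Gamma$ has no trap;
\item some inner model of a forcing extension contains a code for $\Gamma$ and satisfies ZF+DC, ``$\Gamma$ has countable chromatic number'', and ``there is no Vitali set''.
\end{enumerate}
\end{corollary}

\noindent Thus, colorings of members of $\cN$ cannot combine to produce a Vitali set unless one of them does so alone. A closed graph without a perfect clique has no trap (Corollary~\ref{closedcorollary}). The Vitali set conclusion of \cite{z:ngraphs} therefore follows, with no $\gs$-compactness assumption and with infinite cliques allowed.

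The second result concerns hypergraphs which balanced forcing cannot color. Let $\Gamma_R$ be the hypergraph of axis-parallel rectangles in $\mathbb{R}^2$, and let $\Gamma_T$ consist of the three-element subsets of such rectangles. Zapletal \cite[Section 6]{z:vitali} showed that a coloring of $\Gamma_T$ yields a countable-to-one map from $\mathbb{R}$ to $\gw_1$. He left open whether a coloring of either hypergraph yields a Vitali set. The answer is negative, even for Sierpi\'nski's classical form of the Continuum Hypothesis \cite{sierpinski}.

\begin{theorem}
\label{maintheorem2}
Let $\Gamma$ be a closed Noetherian graph without a perfect clique. Relative to an inaccessible cardinal, ZF+DC is consistent with the conjunction of the following:

\begin{enumerate}
\item there are functions $f_n\colon\mathbb{R}\to\mathbb{R}$ for $n\in\gw$ such that for all reals $x, y$ there is $n$ with $y=f_n(x)$ or $x=f_n(y)$;
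\item $\Gamma$ has countable chromatic number;
\item there is no Vitali set, no linear ordering of the set of Vitali classes, and no nonprincipal ultrafilter on $\gw$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{rectanglecorollary}
The theory ZF+DC+``$\Gamma_R$ and $\Gamma_T$ have countable chromatic number''+``there is no Vitali set'' is equiconsistent with ZFC+``there is an inaccessible cardinal''.
\end{corollary}

\noindent Items (2) and (3) of Theorem~\ref{maintheorem2} also answer the question on linear orderings asked in the introduction of \cite{z:ngraphs}.

I do not settle Question~\ref{mainquestion} for all analytic hypergraphs. The trap criterion fails for countable unions of semialgebraic graphs (Example~\ref{semiexample}). In arity four, there is an algebraic hypergraph which is countably chromatic under the Continuum Hypothesis and whose colorings yield Vitali sets (Example~\ref{sidonexample}). I do not know whether there is such an algebraic hypergraph in arity three, nor whether Theorem~\ref{maintheorem}(2) needs the inaccessible cardinal.

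The paper is organized as follows. Section~\ref{trapsection} analyzes traps and proves Theorem~\ref{maintheorem}(1). Section~\ref{posetsection} defines a coloring poset. It uses the balance method of Larson and Zapletal \cite{z:geometric} and the Noetherian closure operation of \cite{z:distance}. Section~\ref{independencesection} proves Theorem~\ref{maintheorem}(2). In \cite{z:ngraphs, z:vitali}, Vitali sets are excluded through a chain condition of an auxiliary c.c.c.\ poset. I instead construct, over a single $\Ez$-generic real, a balanced condition which is definable from the $\Ez$-class of that real. This is what makes an exact criterion possible. Section~\ref{sierpinskisection}, which is independent of the preceding ones, proves Theorem~\ref{maintheorem2}. Section~\ref{examplesection} contains the two delimitative examples.

Notation follows \cite{jech, kechris}. Hyperedges are finite sets with at least two elements. A hypergraph is locally countable if each point belongs to only countably many hyperedges. A set is \emph{independent} if it contains no hyperedge. $\Ez$ is the relation of eventual equality on $\cantor$, and $[y]$ is the $\Ez$-class of $y$. Addition in $\cantor$ is coordinatewise modulo two. The Vitali relation and $\Ez$ are reducible to each other by Borel injections \cite{djk}. So a Vitali set exists if and only if $\Ez$ has a transversal, and this occurs if and only if $\cantor$ is a countable union of partial $\Ez$-transversals.

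\section{Traps}
\label{trapsection}

This section takes place in ZF+DC. Cube maps are continuous injections. They are closed under composition, and they preserve both $\Ez$ and its complement. In particular, if $f$ is a trap and $\pi$ is a cube map, then $f\pi$ is a trap. For $s\in 2^n$, I write $\pi(s)$ for the concatenation of the first $n$ strings selected by $s$, and $N_s$ for the basic open set determined by $s$. Every set $\pi''N_s$ is a cube. For $a\subset 2^n$ and $t\in\cantor$, put $a\cat t=\{s\cat t\colon s\in a\}$. For an injection $f\colon\cantor\to X$, $\Gamma^f$ is the hypergraph of those sets whose $f$-image belongs to $\Gamma$.

The first two propositions are fusion arguments of a familiar kind; compare \cite{conley, gaspar}.

\begin{proposition}
\label{fusionproposition}
If $D_n\subset\cantor\times\cantor$ are open dense sets, then there is a cube map $\pi$ such that $t(n)\neq t'(n)$ implies $\langle\pi(t), \pi(t')\rangle\in D_n$.
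\end{proposition}

\begin{proof}
Assume that the sets $D_n$ are symmetric. Once the first $n$ pairs of strings are known, start with the strings $\langle 0\rangle, \langle 1\rangle$. Extend them finitely many times to get $w_n^0, w_n^1$ of equal length such that $N_{\pi(s)\cat w_n^0}\times N_{\pi(s')\cat w_n^1}\subset D_n$ for all $s, s'\in 2^n$.
\end{proof}

\begin{proposition}
\label{canonicalproposition}
Let $\Gamma\in\cN$ have no perfect clique, and let $f\colon\cantor\to X$ be a continuous injection. There is a cube map $\pi$ such that

\begin{enumerate}
\item every hyperedge of $\Gamma^{f\pi}$ is contained in one $\Ez$-class;
\item for all $n\in\gw$ and $a\subset 2^n$, the truth of $a\cat t\in\Gamma^{f\pi}$ does not depend on $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the set of pairs of points which lie in a common hyperedge of $\Gamma^f$. I claim that $B$ is meager in some square $N_s^2$. In the locally countable case this is the Kuratowski--Ulam theorem. In the $\gs$-Noetherian case, suppose that it fails. Then for each $s$, the preimage of one of the closed relations $R_i$ has interior in $N_s^2$. So $s$ has incomparable extensions $s_0, s_1$ with $N_{s_0}\times N_{s_1}\subset B$. Iteration produces a perfect clique, a contradiction.

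Now apply Proposition~\ref{fusionproposition} inside $N_s$ to a decreasing sequence of open dense sets whose intersection misses $B$. This yields a cube map $\pi_0$ satisfying (1). Item (1) survives composition with further cube maps.

For a finite set $b$ of eventually zero sequences, the set $B_b=\{x\colon b+x\in\Gamma^{f\pi_0}\}$ is analytic. Choose open dense sets $O_n\subset\cantor$ such that each $B_b$ is relatively clopen on $C=\bigcap_nO_n$. Build a cube map $\pi_1$ with $w_n^i=u_n\cat\langle i\rangle$. The string $u_n$ is chosen so that for all $s\in 2^n$ and $a\subset 2^n$, the following holds for $N=N_{\pi_1(s)\cat u_n}$ and $b=\{\pi_1(s)+\pi_1(s')\colon s'\in a\}$, padded with zeros:
$$N\subset O_n,\ \text{and } N\cap C\text{ is contained in or disjoint from }B_b.$$
The range of $\pi_1$ is a subset of $C$, and $\pi_1''(a\cat t)=b+\pi_1(s\cat t)$. Therefore $\pi=\pi_0\pi_1$ works.
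\end{proof}

\begin{corollary}
\label{closedcorollary}
Let $\Gamma$ be a graph whose union with the diagonal is closed. Then $\Gamma$ has a trap if and only if it has a perfect clique.
\end{corollary}

\begin{proof}
A continuous injection into a clique is a trap. Suppose that there is no perfect clique, and let $f$ be a continuous injection. As in the previous proof, $\Gamma^f$ is nowhere dense in some square $N_s^2$. Proposition~\ref{fusionproposition}, applied there with a constant sequence, gives an independent cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}(1)]
The argument is in the style of the Glimm--Effros dichotomy \cite{hkl}. A countably chromatic graph has no perfect clique, so there is a trap $f$ such that $\Gamma^f$ has both properties in Proposition~\ref{canonicalproposition}. Let $J$ be the $\gs$-ideal generated by partial $\Ez$-transversals. The coloring partitions $\cantor$ into countably many $\Gamma^f$-independent sets, so it suffices to show that every such set $A$ belongs to $J$.

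For $B\subset\cantor$ and distinct strings $w^0, w^1$ of equal length, put
$$B(w^0, w^1)=\{t\colon w^0\cat t\in B\text{ and }w^1\cat t\in B\}.$$
If all these sets belong to $J$, then so does $B$. Indeed, after the removal of all points $w^0\cat t$ with $t\in B(w^0, w^1)$, what remains of $B$ is a partial transversal.

Suppose that $A\notin J$. Put $A_0=A$, and recursively choose $w_n^0, w_n^1$ so that $A_{n+1}=A_n(w_n^0, w_n^1)\notin J$. Let $\pi$ be the resulting cube map. Its range contains a hyperedge, which lies in one $\Ez$-class and so has the form $(\pi''a)\cat t$ for some $n$ and $a\subset 2^n$. Pick $t'\in A_n$. Then $(\pi''a)\cat t'$ is a hyperedge too, and it is a subset of $A$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{absoluteproposition}
For $\Gamma\in\cN$, the existence of a trap is a $\Sigma^1_2$ property of a code for $\Gamma$.
\end{proposition}

\begin{proof}
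For a $\gs$-Noetherian graph, having a perfect clique is $\Sigma^1_2$, and it yields a trap. If $\Gamma$ has no perfect clique, I claim that it has a trap if and only if there are a continuous injection $f$ and a set $H\subset\bigcup_n\mathcal{P}(2^n)$ such that

\begin{itemize}
\item for each $a\in H$, $a\cat t\in\Gamma^f$ holds for comeagerly many $t$;
\item for each cube map $\pi$ there are $n$ and $a\subset 2^n$ with $\pi''a\in H$.
\end{itemize}

\noindent The first item is analytic \cite[Theorem 29.22]{kechris} and the second is coanalytic. The left-to-right implication follows from Proposition~\ref{canonicalproposition}. For the converse, consider the set of points $x$ such that for all $a\in H$, whenever $x=s\cat t$ with $s\in a$, then $a\cat t\in\Gamma^f$. This set is comeager, so it contains the range of a cube map $\rho$. The second item, applied to the maps $\rho\pi$, shows that $f\rho$ is a trap.
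\end{proof}

\noindent Membership in $\cN$ is a $\Pi^1_2$ property of the code. By Shoenfield absoluteness, Corollary~\ref{maincorollary} thus follows from Theorem~\ref{maintheorem}, whose model can be built over $L[z]$ for any real $z$.

\section{A coloring poset with tags}
\label{posetsection}

Assume that $V=L[z_0]$ for a real $z_0$ and that $\kappa$ is inaccessible. Let $W$ be the $L(\mathbb{R})$ of a $\coll(\gw, <\kappa)$-extension of $V$. This section and the next take place in $W$. Call $M$ a \emph{small model} if it is an extension of $V$ by a filter in $W$ on a poset of cardinality less than $\kappa$. The following facts are standard \cite[Chapters 25 and 26]{jech}.

\begin{itemize}
\item[(S1)] DC holds in $W$, and every set is definable from a real and ordinals.
\item[(S2)] A statement with parameters in a small model $M$ holds in $W$ if and only if $\coll(\gw, <\kappa)$ forces over $M$ that it holds in $L(\mathbb{R})$. In particular, a subset of an element of $M$ which is definable from parameters in $M$ belongs to $M$.
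\item[(S3)] A small model $M$ has only countably many reals. Posets in $M$ of cardinality less than $\kappa$ have $M$-generic filters below every condition, and each real belongs to an extension of $M$ by such a filter.
\item[(S4)] A countable analytic set coded in a small model $M$ has an enumeration in $M$.
\end{itemize}

Fix a $\gs$-Noetherian graph $\Gamma$ on $X$ without a perfect clique. Assume, as one may, that $R_0$ is the equality relation. Let $\cV$ be the family of nonempty finite intersections of sections $R_i(x)$, with $X$ counted as the empty intersection. It contains all singletons. I identify a closed set with the real listing the basic open sets disjoint from it. For $Y\in\cV$, write $R_i(Y)=\bigcap_{x\in Y}R_i(x)$. By the Noetherian property, this set is empty or belongs to $\cV$.

\begin{definition}
\begin{enumerate}
\item Sets $Y, Z\in\cV$ are \emph{adjacent} if $Y\neq Z$ and $Y\times Z\subset R_i$ for some $i$.
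\item A countable family $\cA\subset\cV$ is \emph{good} if it contains $X$, it contains the sets $Y\cap Z$ and $R_i(Y)$ for all $Y, Z\in\cA$ whenever these are nonempty, and it contains $\{x\}$ whenever $x$ belongs to a countable member of $\cA$.
\item For a good family $\cA$ and $Y\in\cV$, $Y^\cA$ is the smallest member of $\cA$ containing $Y$.
\end{enumerate}
\end{definition}

\noindent Every countable subfamily of $\cV$ is contained in a good one. If $M$ is a small model containing the code for $\Gamma$, then $\cV\cap M$ is good by (S2) and (S4). If $\cA\subset\cA'$ are good, then $(Y^{\cA'})^\cA=Y^\cA$.

\begin{proposition}
\label{closureproposition}
Let $\cA$ be good and $Y\in\cV$.

\begin{enumerate}
\item If the set $D=\{x\in Y\colon\{x\}\in\cA\}$ is dense in $Y$, then $Y\in\cA$.
\item If $Y$ is adjacent to $Z\in\cA$, then so is $Y^\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
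For (1), write $Y=\bigcap_{j\in k}R_{i_j}(x_j)$. Since the relations are closed, $R_{i_j}(Y)=\bigcap_{x\in D}R_{i_j}(x)$. This intersection contains $x_j$ and equals a finite subintersection, so it belongs to $\cA$. The set $R_{i_j}(R_{i_j}(Y))\in\cA$ lies between $Y$ and $R_{i_j}(x_j)$. Hence $Y$ is the intersection of these finitely many members of $\cA$.

For (2), I may assume that $Y\notin\cA$. For some $i$, $Y\subset R_i(Z)\in\cA$, and so $Y^\cA\times Z\subset R_i$. If $Y^\cA=Z$, then $Z$ is a closed clique, therefore countable. Then $Y\in\cA$ by (1), a contradiction.
\end{proof}

The conditions color all members of $\cV$, and the colors are finite partial functions on a set of reals which I call tags.

\begin{definition}
A condition $p\in P_\Gamma$ consists of a good family $\cA_p$, a countable set $T_p\subset\cantor$, and a map $\gs_p$ assigning to each $Y\in\cA_p$ a finite partial function from $T_p$ to $\gw$. Adjacent sets must receive incompatible functions. The ordering is defined by $q\leq p$ if $\cA_p\subset\cA_q$, $T_p\subset T_q$, $\gs_p\subset\gs_q$, and
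$$\gs_q(Y)\restriction T_p=\gs_p(Y^{\cA_p})\text{ for all }Y\in\cA_q.$$
The empty condition is also allowed; for it, the right-hand side is read as the empty function.
\end{definition}

\noindent The ordering is transitive, and the union of a descending $\gw$-sequence is its lower bound.

\begin{proposition}
\label{chainproposition}
Let $p\in P_\Gamma$. Let $\langle\cA_\xi\colon\xi\leq\delta\rangle$ be a countable, continuous, increasing sequence with $\cA_0=\cA_p$ and with all later terms good. For $\xi<\delta$, let $k_\xi\colon\cA_{\xi+1}\setminus\cA_\xi\to\gw$ be maps giving distinct values to adjacent sets, and let $r_\xi\in\cantor\setminus T_p$ be pairwise distinct. Extend $\gs_p$ by the recursive formula
$$\gs(Y)=\gs(Y^{\cA_\xi})\cup\{\langle r_\xi, k_\xi(Y)\rangle\}\text{ for }Y\in\cA_{\xi+1}\setminus\cA_\xi.$$
If $T\supset T_p$ is a countable set containing all $r_\xi$, then $\langle\cA_\delta, T, \gs\rangle$ is a condition below $p$.
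\end{proposition}

\begin{proof}
By induction, each $\gs(Y)$ is a finite function whose restriction to $T_p$ is $\gs_p(Y^{\cA_p})$. Let $Y\in\cA_{\xi+1}\setminus\cA_\xi$ be adjacent to $Z\in\cA_{\xi+1}$. If $Z\notin\cA_\xi$, then $\gs(Y)$ and $\gs(Z)$ disagree at $r_\xi$. If $Z\in\cA_\xi$, then $Z$ is adjacent to $Y^{\cA_\xi}$, and the induction hypothesis applies.
\end{proof}

\begin{corollary}
$P_\Gamma$ forces that $\Gamma$ has countable chromatic number.
\end{corollary}

\begin{proof}
The case $\delta=1$, with $k_0$ injective, shows that every singleton enters the domain of the generic map $\gs$. Given $x\in X$, let $\phi=\gs(\{x\})$, and let $n$ be least such that the elements of $\dom(\phi)$ have distinct restrictions to $n$. Color $x$ by $\{\langle r\restriction n, \phi(r)\rangle\colon r\in\dom(\phi)\}$. Points of the same color have compatible functions, so they are not connected.
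\end{proof}

For a locally countable analytic hypergraph $\Gamma$, let $P_\Gamma$ be the poset of partial $\Gamma$-colorings into $\gw$ whose domain is a countable union of connected components, ordered by extension. This poset is $\gs$-closed and adds a total coloring.

\begin{definition}
Let $I$ be the set of codes $c$ for those hypergraphs $\Gamma_c\in\cN$ which have no trap. Let $P$ be the countable support product of the posets $P_{\Gamma_c}$ for $c\in I$. A condition $\bar p\in P$ is \emph{total over} a small model $M$ if its domain is $I\cap M$ and for each $c\in I\cap M$,

\begin{itemize}
\item in the $\gs$-Noetherian case, $\cA_{\bar p(c)}=\cV\cap M$ and $T_{\bar p(c)}=\cantor\cap M$;
\item in the locally countable case, $\dom(\bar p(c))=X\cap M$.
\end{itemize}
\end{definition}

\noindent The poset $P$ is $\gs$-closed. Its extension of $W$ therefore satisfies DC and has no new reals, and in it every $\Gamma\in\cN$ without a trap has countable chromatic number.

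\begin{proposition}
\label{amalgamationproposition}
Let $\bar p$ be total over $M$, and let $M_0, M_1$ be small, mutually generic extensions of $M$. If $p_0, p_1\leq\bar p$ are coded by reals in $M_0, M_1$ respectively, then they are compatible.
\end{proposition}

\begin{proof}
Since $M_0\cap M_1=M$, the common coordinates of $p_0, p_1$ are those in $I\cap M$. Work at one such coordinate and drop it from the notation. In the locally countable case, the two colorings agree on the intersection $X\cap M$ of their domains, and their union is a lower bound.

In the $\gs$-Noetherian case, write $p_j=\langle\cA_j, T_j, \gs_j\rangle$ and $\bar p=\langle\bar\cA, \bar T, \bar\gs\rangle$. Note that $T_0\cap T_1=\bar T$.

\begin{claim}
If $Y\in\cA_0$, then $Y^{\cA_1}=Y^{\bar\cA}$. The same holds with $0, 1$ interchanged.
\end{claim}

\begin{proof}
Let $Z=Y^{\cA_1}$, and let $\langle u_0, u_1\rangle$ be a condition in the product generic filter which forces the inclusion $\dot Y\subset\dot Z$. Let $C$ be the complement of the union of those basic open sets which $u_0$ forces to be disjoint from $\dot Y$. Then $C$ is coded in $M$ and $Y\subset C$. If a basic open set misses $Z$, then $u_0$ forces it to miss $\dot Y$; therefore $C\subset Z$. The smallest member of $\cV$ containing $C$ belongs to $M$ by (S2), and it lies between $Y$ and $Z$. By minimality of $Z$, it is equal to $Z$.
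\end{proof}

Choose a good family $\cA\supset\cA_0\cup\cA_1$, an injection $k\colon\cA\to\gw$, and a tag $r\notin T_0\cup T_1$. For $Y\in\cA$, let $\gs(Y)$ be the union
$$\gs_0(Y^{\cA_0})\cup\gs_1(Y^{\cA_1}),$$
with the pair $\langle r, k(Y)\rangle$ added if $Y\notin\cA_0\cup\cA_1$. The two displayed functions have the same restriction $\bar\gs(Y^{\bar\cA})$ to $\bar T$. So $\gs(Y)$ is a function, and $\gs(Y)\restriction T_j=\gs_j(Y^{\cA_j})$. By the claim, $\gs$ extends both $\gs_0$ and $\gs_1$.

Let $Y, Z\in\cA$ be adjacent. If neither is in $\cA_0\cup\cA_1$, then their functions disagree at $r$. If, say, $Z\in\cA_j$, then $Y^{\cA_j}$ is adjacent to $Z$, and the functions disagree on $T_j$. Thus $\langle\cA, T_0\cup T_1\cup\{r\}, \gs\rangle$ is a common lower bound.
\end{proof}

\begin{corollary}
\label{balancecorollary}
Suppose that $\bar p$ is total over $M$, and that both $\bar p$ and a sentence $\phi$ of the $P$-forcing language are definable from parameters in $M$. Then $\bar p$ decides $\phi$.
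\end{corollary}

\begin{proof}
Suppose that $p_0\leq\bar p$ forces $\phi$ and $p_1\leq\bar p$ forces $\lnot\phi$. By (S2) and (S3), in $M$ there are posets $Q_0, Q_1$ of cardinality less than $\kappa$ and names for reals, all of whose generic evaluations code conditions with these respective properties. Evaluate the names by mutually generic filters. The resulting conditions are incompatible, contradicting Proposition~\ref{amalgamationproposition}.
\end{proof}

\section{The independence proof}
\label{independencesection}

To prove Theorem~\ref{maintheorem}(2), it remains to show that $P$ adds no $\Ez$-transversal. Suppose towards a contradiction that $p\in P$ forces $\tau$ to be one. Choose a real $z$ such that $V'=L[z]$ is a small model containing a code for $p$, and $\tau$ is definable from $z$ and ordinals.

The poset of cubes ordered by inclusion is the \emph{$\Ez$-forcing}. I use the following facts about it \cite[Section 4.7.1]{z:idealized}. It is proper. It adds a point $y\in\cantor$ such that the generic filter consists of the ground model cubes containing $y$. For every name for a point of a Polish space, there is a dense set of cubes $K$ forcing that this point is $f(\dot y)$, for some continuous ground model function $f$ on $K$.

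Let $y$ be generic for this forcing over $V'$, and put $M=V'[y]$ and $\theta=\gw_1^{V'}=\gw_1^M$. Finite changes are automorphisms of the poset, so every point of $[y]$ is generic over $V'$ and generates $M$. Call an object \emph{symmetric} if it is definable in $W$ from $[y]$, $z$, and ordinals.

\begin{proposition}
\label{nosymmetricproposition}
No element of $[y]$ is symmetric.
\end{proposition}

\begin{proof}
Suppose that a formula defines the point $y+s$, where $s$ is eventually zero. By (S2), this fact is forced over $V'$ by a cube $K$ containing $y$. The cube contains a point $y'\in[y]$ distinct from $y$. Since $[y']=[y]$, the same formula defines $y'+s$, which is impossible.
\end{proof}

I will produce a symmetric condition below $p$ which is total over $M$. The \emph{vertices} of $\Gamma\in\cN$ are the members of $\cV$ in the $\gs$-Noetherian case, and the points of $X$ in the locally countable case. A set of members of $\cV$ is independent if no two of them are adjacent.

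\begin{proposition}
\label{blockproposition}
There is a symmetric assignment, to each $c\in I\cap M$, of a sequence $\langle B_\xi\colon\xi<\theta\rangle\in M$ of independent sets of vertices of $\Gamma_c$, each countable in $M$, whose union is the set of all vertices in $M$.
\end{proposition}

\begin{proof}
Begin with an observation. If a cube $K$ forces that $f(\dot y)\notin V'$, then $f$ is not constant on any relatively open subset of $K$. By Proposition~\ref{fusionproposition}, the cubes on which $f$ is injective are then dense below $K$. The proof now splits into two cases.

\noindent\textbf{Case 1.} $c\in V'$. A \emph{block} is the set of all vertices in $h''(K\cap[y])$, where the cube $K$ and the continuous function $h$ on it are coded in $V'$. The canonical well-ordering of $L[z]$ lists the pairs $\langle K, h\rangle$ in type $\theta$. Let $B_\xi$ be the $\xi$-th block if that block is independent, and the empty set otherwise. The sequence belongs to $M$ by (S2). I must show that every vertex in $M$ lies in an independent block. For vertices in $V'$, use a constant function.

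First let $x\in X\cap M\setminus V'$. I claim that $x=f(y)$ for some continuous injection $f\in V'$ on a cube $K\ni y$ such that $f''K$ is $\Gamma_c$-independent. The property of being a trap is $\Pi^1_2$. Since $\Gamma_c$ has no trap in $W$, it has none in $V'$. Hence every cube on which a continuous function is injective contains a cube with independent image. The claim follows from the initial observation and genericity. Independence of $f''K$ is coanalytic, so it persists to $W$. This settles the locally countable case.

In the $\gs$-Noetherian case, let $Y\in\cV\cap M\setminus V'$. The set $Y\cap M$ is dense in $Y$. By Proposition~\ref{closureproposition}(1) applied to $\cV\cap V'$, there is a point $x\in Y\cap M\setminus V'$. Take $K, f$ for $x$ as above. Shrinking $K$ within the generic filter, find a continuous function $h\in V'$ on $K$ such that $h(y)=Y$ and $K$ forces $f(\dot y)\in h(\dot y)$. Then $f(t)\in h(t)$ for all $t\in K\cap[y]$. If two sets $h(t), h(t')$ in the resulting block were adjacent, then $f(t), f(t')$ would be distinct $\Gamma_c$-connected points. So the block is independent.

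\noindent\textbf{Case 2.} $c\notin V'$. By the initial observation, there is a pair $\langle K, h\rangle\in V'$ such that $h$ is a continuous injection and $c\in h''(K\cap[y])$. Take the least such pair, and let $t=h^{-1}(c)$. The point $t\in[y]$ is defined from $c$, $[y]$, and $z$. The canonical well-ordering of $L[z, t]=M$ lists the reals of $M$ in type $\theta$. Let $B_\xi$ consist of the vertex coded by the $\xi$-th real, if there is one.
\end{proof}

\begin{proposition}
There is a symmetric condition $\bar p\leq p$ which is total over $M$.
\end{proposition}

\begin{proof}
Fix $c\in I\cap M$ and the corresponding sets $B_\xi$. If $c\notin\dom(p)$, regard $p(c)$ as the empty condition. For $0<\xi<\theta$, let $b_\xi$ be the least surjection from $\gw$ onto $\xi$ in $L[z]$. Put $U_\xi=\bigcup_{\eta<\xi}B_\eta$. Color each vertex of $U_\xi$ by the least $n$ such that it belongs to $B_{b_\xi(n)}$. This is a proper coloring $l_\xi$ of $U_\xi$.

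In the locally countable case, each component which meets $M$ is a countable set in $M$ by (S4). Thus, it is contained in some $U_\xi$. If it is not yet colored by $p(c)$, color it by $l_\xi$ for the least such $\xi$.

In the $\gs$-Noetherian case, let $E$ be the set of $\xi<\theta$ such that $U_\xi$ is good and contains $\cA_{p(c)}$. By (S2) and (S4), goodness is closure under countably many finitary operations which lie in $M$. Hence $E$ is closed and unbounded in $\theta$. Apply Proposition~\ref{chainproposition} to the sequence which starts with $\cA_{p(c)}$, continues with the families $U_\xi$ for $\xi\in E$, and ends with $\cV\cap M$. On a successor step ending with $U_\xi$, use the coloring $l_\xi$. For the tags, use the increasing enumeration of $(\cantor\cap V')\setminus T_{p(c)}$ in the canonical well-ordering. Finally, put $T=\cantor\cap M$.

The definition of $\bar p(c)$ is uniform in $c$ and uses only symmetric data.
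\end{proof}

By Corollary~\ref{balancecorollary}, $\bar p$ decides the statement $\check y'\in\tau$ for every $y'\in[y]$. As $\tau$ is forced to be a transversal, exactly one of these decisions is affirmative. The corresponding point of $[y]$ is symmetric, contrary to Proposition~\ref{nosymmetricproposition}. This proves Theorem~\ref{maintheorem}(2).

\section{Sierpi\'nski coverings}
\label{sierpinskisection}

The model for Theorem~\ref{maintheorem2} comes from a finite support iteration with a group action; see \cite{karagila} for a general theory. The final step is a version of Feferman's bit-flipping argument \cite{feferman}.

Work in ZFC+GCH with an inaccessible cardinal $\kappa$. Let $\Gamma$ be the given graph on $X$, and let $R$ be its union with the diagonal. Replacing $X$ with a disjoint union, assume that $\mathbb{R}$ is a clopen subset of $X$ which meets no edge. Let $\langle O_n\colon n\in\gw\rangle$ list a basis for $X$, with each set repeated infinitely often.

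For $b\subset X$, write $R(b)=\bigcap_{x\in b}R(x)$. The set $R(b)\cap R(R(b))$ is a closed clique, so it is countable and gains no new points in forcing extensions. Call $A\subset X$ \emph{saturated} if it contains this set for each nonempty finite $b\subset A$. The next proposition is from \cite[Section 2]{z:ngraphs}.

\begin{proposition}
\label{looseproposition}
If $A$ is saturated and $x\notin A$, then some open neighborhood of $x$ misses $R(x)\cap A$.
\end{proposition}

\begin{proof}
Suppose that $x$ is in the closure of $a=R(x)\cap A$. Choose a nonempty finite set $b\subset a$ with $R(b)=R(a)$. Then $x\in R(b)$. Since $R$ is closed, every point of $R(a)$ is $R$-related to $x$. So $x\in R(b)\cap R(R(b))\subset A$.
\end{proof}

Let $\mathbb{G}$ be the group of finitely supported functions from $\kappa$ to the group of eventually constant binary sequences. By recursion on $\xi\leq\kappa$, I define a finite support iteration $P_\xi$ and an action of $\mathbb{G}$ on it. The action of $g$ on $P_\xi$ depends only on $g\restriction\xi$. At the same time, I choose increasing sets $S_\xi$ of $P_\xi$-names for points of $X$, for $\xi<\kappa$. Write $X_\xi$ for the set of values of the names in $S_\xi$, and put
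$$X_{<\xi}=\bigcup_{\eta<\xi}X_\eta,\qquad L_\xi=X_\xi\setminus X_{<\xi}.$$
The demands are:

\begin{itemize}
\item[(i)] $S_\xi$ is $\mathbb{G}$-invariant, $|S_\xi|\leq|\xi|+\aleph_0$, and $X_\xi$ is forced to be saturated;
\item[(ii)] for every infinite successor cardinal $\lambda<\kappa$, $P_\lambda$ forces that $X_{<\lambda}$ contains all points of $X$ in the $P_\lambda$-extension.
\end{itemize}

\begin{definition}
In the $P_\xi$-extension, $Q_\xi$ is the poset of pairs $\langle e, d\rangle$, ordered by extension, such that

\begin{enumerate}
\item $e$ is a finite partial function from $L_\xi\times\gw$ to $X_\xi$;
\item $d$ is a finite partial $\Gamma$-coloring from $L_\xi$ to $\gw$;
\item if $d(x)=n$, then $x\in O_n$ and $O_n\cap R(x)\cap X_{<\xi}=\emptyset$.
\end{enumerate}

\noindent The poset $P_{\xi+1}$ consists of triples $\langle p, c, \dot q\rangle$. Here $p\in P_\xi$, $c\in 2^{<\gw}$ is a Cohen condition, $\dot q$ is a name given by a finite list of integers and elements of $S_\xi$, and $p\Vdash\dot q\in\dot Q_\xi$. The group acts by
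$$g\langle p, c, \dot q\rangle=\langle gp,\ c+g(\xi)\restriction|c|,\ g\dot q\rangle.$$
\end{definition}

\noindent The name $\dot Q_\xi$ is invariant by (i), so this is an action by automorphisms. Also, $P_{\xi+1}$ is dense in the corresponding two-step iteration.

The demands can be met. Item (i) is a closure requirement, and it gives $|P_\xi|\leq|\xi|+\aleph_0$. For $\lambda=\mu^+$, the poset $P_\lambda$ is then $\lambda$-c.c. Each nice $P_\lambda$-name for a real is a $P_\xi$-name for some $\xi<\lambda$, and there are at most $2^\mu=\lambda$ of them. So (ii) is arranged by bookkeeping on the interval $[\mu, \lambda)$.

Let $G\subset P_\kappa$ be generic, and write $G_\xi$ for its restrictions. The poset $P_\kappa$ is $\kappa$-c.c., so every point of $X$ in $V[G]$ belongs to some $L_\xi$. Let $y_\xi$ be the Cohen real added at stage $\xi$. Let $e$ and $d$ be the unions of the generic functions from all stages. The names for $e$ and $d$ are fixed by $\mathbb{G}$, while $g\dot y_\xi$ is a name for $y_\xi+g(\xi)$. The model is
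$$N=L(\mathbb{R}, e, d)^{V[G]}.$$
It satisfies DC for the same reason as the $L(\mathbb{R})$ of any model of ZFC does.

By density, for $x\in L_\xi$ the function $e(x, \cdot)$ maps $\gw$ onto $X_\xi$. For a real $x$, put $f_n(x)=e(x, n)$ if this is a real, and $f_n(x)=0$ otherwise. These functions witness Theorem~\ref{maintheorem2}(1). By Proposition~\ref{looseproposition} and density, $d$ is total. Connected points of the same set $L_\xi$ receive distinct colors by item (2) of the definition, and connected points of different sets $L_\xi$ do so by item (3). This proves Theorem~\ref{maintheorem2}(2). The rest depends on the following homogeneity property.

\begin{proposition}
\label{mixingproposition}
Let $\lambda<\kappa$ be an infinite successor cardinal and $\lambda\leq\xi\leq\kappa$. Let $p_0, p_1\in P_\xi$ have the same restriction to $\lambda$. There is $g\in\mathbb{G}$ with support in $[\lambda, \xi)$ such that $p_0$ and $gp_1$ are compatible. If $\xi>\lambda$, then $g(\lambda)$ can be chosen to be eventually equal to $1$.
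\end{proposition}

\begin{proof}
Argue by induction on $\xi$. The case $\xi=\lambda$ is trivial, and limit stages follow from finiteness of supports. Let $\xi=\eta+1$ and $p_j=\langle r_j, c_j, \dot q_j\rangle$.

In an outer model, choose generic filters $K_0, K_1\subset P_\eta$ containing $r_0, r_1$ respectively, which have the same restriction $K$ to $\lambda$ and are mutually generic over $V[K]$. Let $\langle e_j, d_j\rangle=\dot q_j/K_j$, and let $a_j$ be the finite set of points which occur as arguments of $e_j$ or $d_j$. By (ii), no point of $a_j$ is in $V[K]$. Mutual genericity then gives $a_0\cap a_1=\emptyset$.

\begin{claim}
If $d_0(x_0)=d_1(x_1)=n$, then $\langle x_0, x_1\rangle\notin R$.
\end{claim}

\begin{proof}
Otherwise, some condition in $K_1$ forces over $V[K_0]$ that $\dot x_1\in R(x_0)\cap O_n$. In $V[K]$, choose a descending sequence of conditions in the quotient below it which force $\dot x_1$ into nested closed balls, contained in $O_n$, with diameters tending to zero. The limit point $x$ belongs to $V[K]\cap O_n$. Each of the balls meets the closed set $R(x_0)$, so $x\in R(x_0)$. By (ii), $x\in X_{<\eta}$. This contradicts the fact that $\langle e_0, d_0\rangle$ is a condition.
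\end{proof}

Since $R$ is closed, the points of $a_0\cup a_1$ can be enclosed in basic open sets with the following two properties. The sets chosen for $a_0$ are disjoint from those chosen for $a_1$. Whenever $d_0(x_0)=d_1(x_1)$, the product of the sets chosen for $x_0$ and $x_1$ misses $R$.

Find $r'_j\leq r_j$ in $K_j$ which force the arguments of $\dot q_j$ into their respective open sets. Their restrictions to $\lambda$ lie in $K$, so I may assume that these restrictions are equal. By the induction hypothesis, there are $g$ with support in $[\lambda, \eta)$ and a condition $r\leq r'_0, gr'_1$. If $\eta>\lambda$, take $g(\lambda)$ to be eventually $1$.

The condition $r$ forces both $\dot q_0$ and $g\dot q_1$ into $\dot Q_\eta$, with their arguments in the chosen open sets. Hence it forces their union to be a condition. Finally, redefine $g(\eta)$ as a sequence, eventually equal to $1$, which makes the two Cohen conditions compatible.
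\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem2}(3)]
Suppose that $A\in N$ is an $\Ez$-invariant subset of $\cantor$ which contains exactly one of $y$ and $1-y$, for each $y$. Then $A$ is definable in $V[G]$ from $e$, $d$, ordinals, and a real. Choose a successor cardinal $\lambda<\kappa$ such that this real is in $V[G_\lambda]$. The name $\dot A$ given by the definition is fixed by all $g$ with support in $[\lambda, \kappa)$.

Passing to the complement if necessary, find a condition $p$ which forces the stated properties of $\dot A$ as well as $\dot y_\lambda\in\dot A$. Apply Proposition~\ref{mixingproposition} with $p_0=p_1=p$. A common extension of $p$ and $gp$ forces that both $\dot y_\lambda$ and $\dot y_\lambda+g(\lambda)$ belong to $\dot A$. The latter point is $\Ez$-related to $1-\dot y_\lambda$, a contradiction.

So $N$ contains no such set $A$. A nonprincipal ultrafilter would be one. A Vitali set yields a linear ordering of the Vitali classes. Any such ordering pulls back to a linear ordering $\prec$ of the $\Ez$-classes, and then $A=\{y\colon [y]\prec[1-y]\}$ would be such a set.
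\end{proof}

\begin{proof}[Proof of Corollary~\ref{rectanglecorollary}]
Work in $N$, and let $m\geq 2$. Every point $x\in\mathbb{R}^m$ has a coordinate $i$ and numbers $n_j$ such that $x(j)=f_{n_j}(x(i))$ for all $j\in m$; take a coordinate which appears last in the iteration. Color $x$ by the least such tuple $\langle i, n_j\colon j\in m\rangle$. On each color class, one of the coordinate projections is injective. For $m=2$, this is a coloring of both $\Gamma_R$ and $\Gamma_T$.

For the converse, \cite[Theorem 6.2]{z:vitali} shows in ZF that a coloring of $\Gamma_R$, together with an $\gw_1$-sequence of distinct reals, yields a well-ordering of $\mathbb{R}$. So in the given theory there is no such sequence. As DC makes $\gw_1$ regular, $\gw_1$ is inaccessible in $L$.
\end{proof}

\noindent The same proof colors in $N$ every template hypergraph of Schmerl \cite{schmerl} which has no perfect clique, since no coordinate projection is injective on a hyperedge of such a hypergraph.

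\section{Delimitative examples}
\label{examplesection}

Algebraic hypergraphs of higher arity can encode the Vitali relation. Under the Continuum Hypothesis, $\mathbb{R}\setminus\{0\}$ is a countable union of rationally independent sets \cite{erdos}, so the next hypergraph is countably chromatic.

\begin{example}
\label{sidonexample}
(ZF) Let $\Gamma$ consist of the four-element sets of reals which, in some order, satisfy $x_0-x_1=x_2-x_3$. If $\Gamma$ has countable chromatic number, then there is a Vitali set.
\end{example}

\begin{proof}
For each color $n$ and each rational $q>0$, there are at most two reals $x$ such that both $x$ and $x+q$ have color $n$. These exceptional reals form a countable set. Off this set, the coloring is injective on every Vitali class. Give the exceptional reals new, pairwise distinct colors, and select the point of least color in each class.
\end{proof}

The Noetherian assumption in Theorem~\ref{maintheorem}(2) cannot be dropped, even for graphs which are countably chromatic in ZFC.

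\begin{example}
\label{semiexample}
Let $\langle q_m\colon m\in\gw\rangle$ enumerate the positive rationals. Connect points $\langle x, z\rangle$ and $\langle x', z'\rangle$ of the plane if for some $m$,
$$|x-x'|=q_m\quad\text{and}\quad 2^{-m-1}<|z-z'|<2^{-m}.$$
This graph has no trap. Nevertheless, in ZF it has countable chromatic number if and only if there is a Vitali set.
\end{example}

\begin{proof}
Let $f=\langle f_0, f_1\rangle\colon\cantor\to\mathbb{R}^2$ be a continuous injection. If $f_0$ or $f_1$ is constant on a basic open set, then that set is a cube with independent image. Otherwise, every open rectangle in $\cantor\times\cantor$ can be shrunk so that $|f_1(t)-f_1(t')|$ is bounded away from zero on it. Only finitely many numbers $m$ then matter, and a further shrinking excludes the corresponding values of $|f_0(t)-f_0(t')|$. Thus, the pulled back graph is nowhere dense, and Proposition~\ref{fusionproposition} gives an independent cube.

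A Vitali set yields a coloring through the first coordinate. Conversely, let $c$ be a coloring. By the Baire category theorem, for each $x$ there are a color $n$ and a rational interval $J$ in which the set $\{z\colon c(x, z)=n\}$ is dense. Label $x$ with the first such pair $\langle n, J\rangle$. If $x, x'$ have the same label and $|x-x'|=q_m$, then $J$ has length at most $2^{-m-1}$. So each label occurs only finitely often in each Vitali class. From each class, select the smallest real among those with the first label which occurs there.
\end{proof}

\end{document}
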